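\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\DD}{\mathbb{D}}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\trdeg}{tr.deg.}

\title[Derivations from one-variable calculus]{Derivations on Hensel minimal
fields from one-variable calculus}
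\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eterovi\'c and Vermeulen proved that every $1$-h-minimal field has commuting
derivations which obey the chain rule for $\emptyset$-definable functions and
whose field of constants is $\acl(\emptyset)$. We deduce their theorem from two
basic facts about definable functions of one variable. No expansion of the
language, dimension theory or generic smoothness in several variables is needed,
and the exchange property falls out of the construction. We also give short
proofs, free of model theory, of their theorems on the uniform $p$-adic Schanuel
conjecture, blurred Tate uniformization and likely intersections.
\end{abstract}

\maketitle

\section{Introduction}

In an o-minimal field, an element which is a definable function of a generic
parameter can be differentiated with respect to that parameter. Bays, Kirby and
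Wilkie \cite[\S2]{BKW} used this observation to bring Ax's theorem \cite{Ax} to
bear on real numbers, and derivations compatible with an o-minimal structure
were later studied systematically by Fornasiero and Kaplan \cite{FK}. For valued
fields, a counterpart of o-minimality is the notion of $1$-h-minimality of
\cite{CHR,CHRV}. Eterovi\'c and Vermeulen recently carried the construction over
to this setting, and our main purpose is to simplify the proof of their result.

\begin{thm}[{\cite[Theorem 1.1]{EV}}]\label{thm:der}
Every model $K$ of a $1$-h-minimal theory carries a family
$(\partial_\tau)_{\tau\in\cB}$ of commuting derivations such that:
\begin{enumerate}
\item for each $\emptyset$-definable $C^1$ function $h$ on an open set
$U\subset K^n$, each $a\in U$ and each $\tau\in\cB$,
\[
\partial_\tau(h(a))=\sum_{i=1}^n(\partial_ih)(a)\,\partial_\tau a_i;
\]
\item $\bigcap_\tau\ker\partial_\tau=\acl(\emptyset)$.
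\end{enumerate}
\end{thm}

We keep the defining formula $\partial_\tau(f(\tau))=f'(\tau)$ of \cite{BKW,EV};
the simplification is in what it takes to make it work. Besides one-variable
calculus, the proof in \cite{EV} calls on five results: the existence of a
$1$-h-minimal expansion with algebraic Skolem functions, the exchange property,
the dimension inequality for frontiers, generic $C^2$ smoothness in two
variables, and the equality of mixed partial derivatives. (The classical proof
of the last one uses the mean value theorem. In $1$-h-minimal fields, Acosta
L\'opez and Hasson \cite[\S3]{AH} obtain it from a Taylor theorem in several
variables.)

We assume none of these. Minimal polynomials take the place of Skolem functions,
exchange follows from the uniqueness of $\partial_\tau$, and commutativity comes
from applying the one-variable Jacobian property to a single difference
quotient. The argument is the same in all residue characteristics.

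The other three theorems announced in \cite{EV} concern the exponential
$\exp:\DD_p\to1+\DD_p$ and the Tate uniformization
$\phi_q:\CC_p^\times\to E_q(\CC_p)$. They are proved there with Hensel
minimality, and we show that it can be dispensed with.

\begin{thm}[{\cite[Theorem 1.2]{EV}}]\label{thm:sch}
Assume the $p$-adic Schanuel conjecture. If $V\subset\GG_a^n\times\GG_m^n$ is a
variety over $\overline\QQ$ of dimension less than $n$, then
$\{\mathbf z\in\DD_p^n:(\mathbf z,\exp(\mathbf z))\in V\}$ is covered by
finitely many hyperplanes through $0$ defined over $\QQ$.
\end{thm}

As in the real case, due to Kirby and Zilber \cite{KZ}, the point is that an
irreducible analytic set covered by countably many hyperplanes lies in one of
them. We use the minimal primes of a Noetherian ring where \cite{KZ,EV} use
analytic cell decomposition.

\begin{thm}[{\cite[Theorem 1.3]{EV}}]\label{thm:blur}
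If $V\subset\GG_m^n\times E_q^n$ is irreducible and rotund and
$Q\subset E_q(\CC_p)$ is $p$-adically dense, then the points
$(\mathbf x,\mathbf y)\in V(\CC_p)$ with $\mathbf y-\phi_q(\mathbf x)\in Q^n$
are $p$-adically dense in $V(\CC_p)$.
\end{thm}

Following Kirby \cite{Kir19}, the proof in \cite{EV} bounds the fibres of
$\mathbf y-\phi_q(\mathbf x)$, using Theorem~\ref{thm:der}, an Ax--Schanuel
theorem and dimension theory. We compute the differential of this map instead.
It is given by algebraic forms, whose independence we prove directly by Ax's
method of Lie derivatives and residues \cite{Ax}. Similar independence
statements underlie the differential existential closedness theorems of
\cite{Kir09,AEK}.

\begin{thm}[{\cite[Theorem 1.4]{EV}}]\label{thm:likely}
Let $S$ be an algebraic subgroup of $E_q^n$, and let $V\subset E_q^n$ be an
irreducible subvariety whose image in $E_q^n/S$ has dimension at least
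$n-\dim S$. If $A\subset E_q^n(\CC_p)$ is $p$-adically dense, then
$\bigcup_{\mathbf g\in A}V\cap(\mathbf g+S)$ is $p$-adically dense in
$V(\CC_p)$.
\end{thm}

The statement in \cite{EV} assumes a dimension inequality in every quotient
$E_q^n/T$, and our hypothesis is its instance $T=S$. The proof given there is
modelled on \cite{ES} and goes through weak Zilber--Pink. Ours starts from the
fact that $V$ dominates $E_q^n/S$, an observation also made for complex abelian
varieties in \cite[\S1.1]{DG}.

\subsection{Structure of the paper}
\begin{enumerate}
\item[\S\ref{sec:prelim}:] We fix notation and state the results that we quote.
\item[\S\ref{sec:der}:] We prove Theorem~\ref{thm:der}, relying only on
\S\ref{sec:hmin}, and then Theorem~\ref{thm:sch}.
\item[\S\ref{sec:blur}:] We study differential forms on rotund varieties and
deduce Theorem~\ref{thm:blur}.
\item[\S\ref{sec:likely}:] We derive Theorem~\ref{thm:likely} from generic
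smoothness.
\end{enumerate}

\section{Preliminaries}\label{sec:prelim}

\subsection{\texorpdfstring{$p$}{p}-adic exponentiation and Tate uniformization}

Normalize the valuation of $\CC_p$ by $v(p)=1$, and write $\cM$ for the maximal
ideal of its valuation ring. The exponential series converges on
$\DD_p=\{z:v(z)>1/(p-1)\}$.

For non-zero $q\in\cM$, let $E_q$ be the Tate curve
$Y^2+XY=X^3+a_4(q)X+a_6(q)$, with invariant differential $\omega=dX/(2Y+X)$. All
we use about $\phi_q$ is that it is a locally analytic homomorphism with
\begin{equation}\label{eq:tate}
\phi_q^*\omega=du/u.
\end{equation}
This is the identity $u\,dX/du=X+2Y$, which is read off termwise from the series
defining $\phi_q$ in \cite[Ch.\,V, \S3]{Sil}. Both density theorems will come
from the following standard fact.

\begin{lem}\label{lem:dense}
Let $V$ be an irreducible variety over $\CC_p$ and $\theta$ a map from
$V(\CC_p)$ to a $\CC_p$-analytic manifold. Suppose that $\theta$ is an analytic
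submersion on $V_0(\CC_p)$, for some non-empty smooth Zariski open
$V_0\subset V$. Then the preimage under $\theta$ of a dense set is dense.
\end{lem}

\begin{proof}
Submersions are open by the inverse function theorem
\cite[Part II, Ch.\,III]{Ser}, so the preimage is dense in $V_0(\CC_p)$. A point
of $V\setminus V_0$ lies on an irreducible curve meeting $V_0$. The
normalization of this curve is a one-dimensional manifold, all but finitely many
points of which map to $V_0$. So $V_0(\CC_p)$ is dense in $V(\CC_p)$.
\end{proof}

\subsection{Hensel minimality}\label{sec:hmin}

Let $K$ be a model of a $1$-h-minimal theory, so that $K$ has characteristic
zero and its valuation $v$ is non-trivial. The operators $\acl$ and $\dcl$ are
taken in the field sort, and $A\tau$ stands for $A\cup\{\tau\}$. For
$A\subset K$, every $A$-definable function $f:K\to K$ has the following two
properties.

\begin{enumerate}
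\item[(J)] \textbf{(Jacobian property \cite[Cor.\,3.1.3]{CHRV})} There are a
finite $A$-definable set $C$ and an integer $m\geq1$ such that $f$ is
differentiable at each $x\notin C$, and
\[
v(f(y)-f(x))=v(f'(x))+v(y-x)
\]
as soon as $v(y-x)>v(m)+v(x-c)$ for all $c\in C$.
\item[(F)] \textbf{(Fibres \cite[Thm.\,2.2.8, condition (T2)]{CHRV})} Only
finitely many fibres of $f$ are infinite.
\end{enumerate}

Nothing else about $1$-h-minimality will be used. If $\tau\notin\acl(A)$, then
$\tau\notin C$, and so:
\begin{enumerate}
\item[(a)] $f$ is differentiable at $\tau$.
\item[(b)] An $A$-definable set containing $\tau$ is a neighbourhood of $\tau$,
by (a) for its characteristic function.
\item[(c)] If $f'(\tau)=0$, then $f(\tau)\in\acl(A)$. Indeed, (J) puts $f(\tau)$
in the $A$-definable set of values whose fibre contains a ball, and this set is
finite by (F).
\end{enumerate}

\section{Existence of Derivations}\label{sec:der}

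\begin{defn}
Let $U\subset K^n$ be open and let $h:U\to K$ be differentiable, meaning that
$h(a+u)=h(a)+\sum_i(\partial_ih)(a)u_i+o(u)$ at each $a\in U$. A derivation
$\partial$ \emph{respects $h$ at $a$} if
$\partial(h(a))=\sum_i(\partial_ih)(a)\,\partial a_i$.
\end{defn}

We first differentiate with respect to one element.

\begin{lem}\label{lem:one}
Let $\tau\in K\setminus\acl(A)$. The field $L=\acl(A\tau)$ has a unique
derivation $\partial=\partial_{\tau/A}$ such that $\partial(f(\tau))=f'(\tau)$
for all $A$-definable $f:K\to K$. Its kernel is $\acl(A)$, and it respects every
$A$-definable differentiable $h:U\to K$ at every $a\in U\cap L^n$.
\end{lem}

\begin{proof}
The field $F=\dcl(A\tau)$ consists of the values $f(\tau)$. By (b), two
$A$-definable functions which agree at $\tau$ agree near $\tau$. Together with
(a), this shows that $f(\tau)\mapsto f'(\tau)$ is a well-defined derivation of
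$F$.

For $c\in L$, let $P=\prod(Y-\tilde c)$, where $\tilde c$ runs over the finite
$F$-definable set of elements of $K$ having the same type as $c$ over $F$. Then
$P\in F[Y]$, and a polynomial over $F$ vanishing at $c$ vanishes at each
$\tilde c$. So $P$ is the minimal polynomial of $c$. In particular $L/F$ is
algebraic, and $\partial$ extends uniquely to $L$. Writing $Q^\partial$ for the
result of applying $\partial$ to the coefficients of $Q\in F[Y]$, we have
\begin{equation}\label{eq:alg}
\partial(Q(c))=Q^\partial(c)+Q'(c)\,\partial c.
\end{equation}

If $\partial c=0$, then $P^\partial(c)=0$, so $P^\partial=0$ because
$\deg P^\partial<\deg P$. By (c) the coefficients of $P$ lie in $\acl(A)$, and
hence so does $c$. Conversely, $\partial$ vanishes on $\dcl(A)$, and therefore
on $\acl(A)$, which is algebraic over $\dcl(A)$ as above.

Now let $h$ and $a$ be given. By the primitive element theorem, there are
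$c\in L$ and $Q_0,\dots,Q_n\in F[Y]$ with $h(a)=Q_0(c)$ and $a_i=Q_i(c)$. Let
$P$ be the minimal polynomial of $c$. Writing coefficients as values at $\tau$
of $A$-definable functions of $t$ gives polynomials $P_t$ (monic) and $Q_{i,t}$.
Consider the $A$-definable condition on $t$ that $P_t$ splits in $K$ and that
each of its roots $y$ satisfies
\begin{equation}\label{eq:curve}
Q_{0,t}(y)=h(Q_{1,t}(y),\dots,Q_{n,t}(y)).
\end{equation}
It holds at $\tau$, since all roots of $P$ have the type of $c$, and so it holds
near $\tau$ by (b). Let $y(t)$ be a root of $P_t$ nearest to $c$; this choice
need not be definable. As $t\to\tau$ we have $P_t(c)\to0$, whence
$y(t)\to c=y(\tau)$. Thus for $Q\in\{P,Q_0,\dots,Q_n\}$,
\[
Q_t(y(t))-Q(c)=\bigl(Q^\partial(c)+o(1)\bigr)(t-\tau)
+\bigl(Q'(c)+o(1)\bigr)(y(t)-c).
\]
Compare this with \eqref{eq:alg}. For $Q=P$ we get
$y'(\tau)=-P^\partial(c)/P'(c)=\partial c$, and then for $Q=Q_i$ we get that
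$Q_{i,t}(y(t))$ has derivative $\partial(Q_i(c))$ at $\tau$. Substituting
$y=y(t)$ in \eqref{eq:curve} and differentiating at $\tau$ shows that $\partial$
respects $h$ at $a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:der}]
Suppose that $a\in\acl(A\tau)$ and $\tau\notin\acl(Aa)$. Then
$\partial_{\tau/Aa}=\partial_{\tau/A}$ by uniqueness, and comparing kernels
gives $a\in\acl(A)$. This is the exchange property, so $K$ has an $\acl$-basis
$\cB$. For $\tau\in\cB$ put
$\partial_\tau=\partial_{\tau/\cB\setminus\{\tau\}}$, a derivation of
$\acl(\cB)=K$. Lemma~\ref{lem:one} gives (1). It also gives (2), since
$\bigcap_\tau\acl(\cB\setminus\{\tau\})=\acl(\emptyset)$ for a basis of any
pregeometry.

Let $\sigma\neq\tau$ be in $\cB$. The commutator
$[\partial_\tau,\partial_\sigma]$ is a derivation and $K$ is algebraic over
$\dcl(\cB)$, so we need only show that it kills $f(\sigma,\tau)$ when
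$f:K^2\to K$ is definable over $\cB\setminus\{\sigma,\tau\}$. Write $f_1,f_2$
for the partial derivatives, set to $0$ where they do not exist, and put
$f_{ij}=(f_i)_j$ and
\[
e(x)=f_{12}(x,\tau)-f_{21}(x,\tau).
\]
By construction $[\partial_\tau,\partial_\sigma](f(\sigma,\tau))=e(\sigma)$.
Suppose that this is not zero, and consider the following condition on $x$: the
derivative $f_1(x,t)$ exists for all $t$ in a neighbourhood of $\tau$, the
derivatives $f_2,f_{12},f_{21}$ exist at $(x,\tau)$, and $e(x)\neq0$. It holds
at $\sigma$ by (a) and (b). Being definable over $\cB\setminus\{\sigma\}$, it
holds on a ball $W\subset K$, again by (b).

Take an elementary extension $K^*$ of $K$ containing some
$\varepsilon\neq0$ with $\varepsilon\approx0$, where $z\approx w$ means that
$v(z-w)$ exceeds every element of $v(K^\times)$. Define $g:K^*\to K^*$ by
\[
g(x)=\frac{f(x,\tau+\varepsilon)-f(x,\tau)}{\varepsilon}-f_2(x,\tau).
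\]
For $x\in W\subset K$, the definitions of $f_2$ and $f_{12}$ as limits give
\[
g(x)\approx0,\qquad
g'(x)=\frac{f_1(x,\tau+\varepsilon)-f_1(x,\tau)}{\varepsilon}-f_{21}(x,\tau)
\approx e(x).
\]
Let $C\subset K^*$ be the finite set that (J) provides for $g$. Each $c\in C$
satisfies $c\approx x$ for at most one $x\in K$, so there is $x\in W$ with
$x\not\approx c$ for all $c\in C$. Then (J) applies to $x$ and any
$y\in W\setminus\{x\}$ close enough to $x$, so $g'(x)$ has the same valuation as
$(g(y)-g(x))/(y-x)\approx0$. Hence $e(x)\approx0$, which is impossible for a
non-zero element of $K$.
\end{proof}

\subsection{Uniformity in \texorpdfstring{$p$}{p}-adic Schanuel}

The hypothesis of Theorem~\ref{thm:sch} is the following.

\begin{conj}[$p$-adic Schanuel]\label{conj:sch}
If the coordinates of $\mathbf z\in\DD_p^n$ are linearly independent over $\QQ$,
then $\trdeg_\QQ\QQ(\mathbf z,\exp(\mathbf z))\geq n$.
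\end{conj}

\begin{proof}[Proof of Theorem~\ref{thm:sch}]
Choose a finite extension $L\subset\CC_p$ of $\QQ_p$, with uniformizer $\pi$,
over which $V$ is defined and which contains some $\alpha$ with
$v(\alpha)=1/(p-1)$. Since $v(k!)\leq k/(p-1)$, the series $\exp(\alpha X_i)$
lie in the Noetherian ring $R=\cO_L[[X_1,\dots,X_n]]$. Substituting
$(\alpha X,\exp(\alpha X))$ into equations for $V$ over $\cO_L$ gives an ideal
$I\subset R$ such that, for $\xi\in\cM^n$,
\[
(\alpha\xi,\exp(\alpha\xi))\in V\iff I\subset\ker(\ev_\xi),
\]
where $\ev_\xi:R\to\CC_p$ is evaluation at $\xi$. Such a kernel contains one of
the finitely many minimal primes $\mathfrak p$ over $I$, and then
$\pi\notin\mathfrak p$. As $\DD_p=\alpha\cM$, it suffices to show that each
prime $\mathfrak p\supset I$ with $\pi\notin\mathfrak p$ contains a non-zero
linear form $\ell\in\ZZ[X_1,\dots,X_n]$.

Suppose that $\mathfrak p$ contains none. Extend $\pi$ to a system of parameters
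$\pi,T_1,\dots,T_d$ of the complete local domain $R/\mathfrak p$. The resulting
map from the power series ring $R_0=\cO_L[[T_1,\dots,T_d]]$ to $R/\mathfrak p$
is finite by the complete form of Nakayama's lemma, and injective as both
domains have dimension $d+1$ (this is Cohen's normalization, see
\cite[\S29]{Mat}). Each $\ell$ divides, in $R/\mathfrak p$, a non-zero
$g_\ell\in R_0$, namely the constant term of an integral equation for $\ell$ of
least degree. The zero set of $g_\ell$ in $(\pi\cO_L)^d$ is closed and nowhere
dense, so Baire's theorem gives $t\in(\pi\cO_L)^d$ with $g_\ell(t)\neq0$ for all
$\ell$.

By integrality, evaluation at $t$ extends from $R_0$ to $R/\mathfrak p$. This
gives an $\cO_L$-algebra map $\chi:R\to\cO_{L'}$, with $L'\subset\CC_p$ finite
over $L$, which kills $I$ but no $\ell$. As $\cO_{L'}$ is integral over
$\chi(R)$, the map $\chi$ is local and hence continuous. So $\chi=\ev_\xi$ with
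$\xi=(\chi(X_i))_i\in\cM^n$. Now $\mathbf z=\alpha\xi$ has $\QQ$-linearly
independent coordinates and $(\mathbf z,\exp(\mathbf z))\in V$. Since $V$ is
defined over $\overline\QQ$ and $\dim V<n$, this contradicts
Conjecture~\ref{conj:sch}.
\end{proof}

\section{Blurred Tate Uniformization}\label{sec:blur}

Write $E=E_q$. For $\mathbf m\in\ZZ^n$ and
$(\mathbf x,\mathbf y)\in\GG_m^n\times E^n$, put
$\mathbf x^{\mathbf m}=\prod_ix_i^{m_i}$ and
$\mathbf m\cdot\mathbf y=\sum_im_iy_i$. Applying these row by row, an
$n\times n$ integer matrix $M$ defines an endomorphism of $\GG_m^n\times E^n$.

\begin{defn}
An irreducible variety $V\subset\GG_m^n\times E^n$ is \emph{rotund} if
$\dim(MV)\geq\rk M$ for all such $M$.
\end{defn}

\begin{prop}\label{prop:forms}
Let $V$ be rotund, with function field $F=\CC_p(V)$ and generic point
$(\mathbf x,\mathbf y)\in V(F)$. The forms $\eta_i=y_i^*\omega-dx_i/x_i$,
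$1\leq i\leq n$, are $F$-linearly independent in $\Omega_{F/\CC_p}$.
\end{prop}

\begin{proof}
Define $\eta:F^n\to\Omega_{F/\CC_p}$ by $\eta(\mathbf c)=\sum_ic_i\eta_i$. Let
$D$ be the space of $\CC_p$-derivations $\delta$ of $F$ whose contractions
$\iota_\delta\eta_i$ all vanish. Let $k$ be the field of constants of $D$, which
is relatively algebraically closed in $F$. The kernel $F\,dk$ of
$\Omega_{F/\CC_p}\to\Omega_{F/k}$ is annihilated by $D$, so by duality it lies
in the image of $\eta$. Hence $N=\eta^{-1}(F\,dk)$ satisfies
\begin{equation}\label{eq:count}
\dim_FN=\dim_F\ker\eta+\trdeg_{\CC_p}k.
\end{equation}
We will show that $N$ lies in the $F$-span of the group
\[
\Lambda=\{\mathbf m\in\ZZ^n:\mathbf x^{\mathbf m}\in k
\text{ and }\mathbf m\cdot\mathbf y\in E(k)\}.
\]
This is enough. If the rows of $M$ generate $\Lambda$, then the generic point
$M(\mathbf x,\mathbf y)$ of $MV$ is $k$-rational, so that
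$\dim_FN\leq\rk M\leq\dim(MV)\leq\trdeg_{\CC_p}k$, and \eqref{eq:count} gives
$\ker\eta=0$.

The $\eta_i$ are closed, so for $\delta\in D$ the Lie derivative
$d\iota_\delta+\iota_\delta d$ on $\Omega_{F/k}$ sends $\eta(\mathbf c)$ to
$\eta(\delta\mathbf c)$. Thus $\delta N\subset N$. If $\mathbf c$ belongs to the
reduced echelon basis of $N$, then $\delta\mathbf c\in N$ vanishes in every
pivot position, so $\delta\mathbf c=0$. Therefore $N$ is spanned by vectors
$\mathbf c\in k^n$.

Write such a vector as $\mathbf c=\sum_jb_j\mathbf m_j$, with
$\mathbf m_j\in\ZZ^n$ and with the $b_j\in k$ linearly independent over $\QQ$.
With $u_j=\mathbf x^{\mathbf m_j}$, the condition $\mathbf c\in N$ reads
\begin{equation}\label{eq:res}
\sum_jb_j\frac{du_j}{u_j}=\sum_ic_i\,y_i^*\omega\qquad\text{in }\Omega_{F/k}.
\end{equation}
Suppose that some $u_j$, say $u_1$, is not in $k$. Extend it to a transcendence
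basis $u_1,t_2,\dots,t_r$ of $F/k$, regard $F$ as a function field in one
variable over $k(t_2,\dots,t_r)$, and let $P$ be a place at which $u_1$
vanishes. As $E$ is proper and $\omega$ is regular, the right side of
\eqref{eq:res} is regular at $P$. But the left side has residue
$\sum_jb_j\ord_P(u_j)\neq0$. So all $u_j$ lie in $k$.

Finally, invariance of $\omega$ gives
$(\mathbf m_j\cdot\mathbf y)^*\omega=\eta(\mathbf m_j)+du_j/u_j$, and this form
is annihilated by $D$. Since $\omega$ generates the cotangent sheaf of $E$, the
coordinates of $\mathbf m_j\cdot\mathbf y$ in an affine chart are killed by $D$.
Hence $\mathbf m_j\in\Lambda$ for all $j$, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blur}]
Define $\theta:V(\CC_p)\to E^n(\CC_p)$ by
$\theta(\mathbf x,\mathbf y)=\mathbf y-\phi_q(\mathbf x)$. On the smooth locus
of $V$ this map is analytic, and by \eqref{eq:tate} it pulls back the form
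$\omega$ on the $i$-th factor to $\eta_i$. By Proposition~\ref{prop:forms}, the
algebraic form $\eta_1\wedge\dots\wedge\eta_n$ is nowhere zero on some non-empty
smooth Zariski open subset, on which $\theta$ is therefore a submersion. By
Lemma~\ref{lem:dense}, $\theta^{-1}(Q^n)$ is dense.
\end{proof}

\section{Likely Intersections}\label{sec:likely}

\begin{proof}[Proof of Theorem~\ref{thm:likely}]
Let $\psi:E_q^n\to E_q^n/S$ be the quotient map. Its target is an abelian
variety of dimension $n-\dim S$, so $\psi|_V$ is dominant. By generic smoothness
in characteristic zero, $\psi|_V$ is a submersion on a non-empty smooth Zariski
open subset of $V$. The set $\psi(A)$ is dense because $\psi$ is continuous and
surjective. Lemma~\ref{lem:dense} now shows that
\[
(\psi|_V)^{-1}(\psi(A))=\bigcup_{\mathbf g\in A}V\cap(\mathbf g+S)
\]
is dense in $V(\CC_p)$.
\end{proof}

Translating $A$ gives the same conclusion for a coset of $S$, which covers the
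version for weakly special varieties in \cite[\S5]{EV}.

\begin{thebibliography}{CHRV23}

\bibitem[AH25]{AH} J.~P. Acosta L\'opez and A.~Hasson, \emph{On groups and
fields definable in $1$-h-minimal fields}, J. Inst. Math. Jussieu \textbf{24}
(2025), 203--248.

\bibitem[AEK21]{AEK} V.~Aslanyan, S.~Eterovi\'c and J.~Kirby,
\emph{Differential existential closedness for the $j$-function}, Proc. Amer.
Math. Soc. \textbf{149} (2021), 1417--1429.

\bibitem[Ax71]{Ax} J.~Ax, \emph{On Schanuel's conjectures}, Ann. of Math. (2)
\textbf{93} (1971), 252--268.

\bibitem[BKW10]{BKW} M.~Bays, J.~Kirby and A.~J. Wilkie, \emph{A Schanuel
property for exponentially transcendental powers}, Bull. Lond. Math. Soc.
\textbf{42} (2010), 917--922.

\bibitem[CHR22]{CHR} R.~Cluckers, I.~Halupczok and S.~Rideau-Kikuchi,
\emph{Hensel minimality I}, Forum Math. Pi \textbf{10} (2022), e11.

\bibitem[CHRV23]{CHRV} R.~Cluckers, I.~Halupczok, S.~Rideau-Kikuchi and
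F.~Vermeulen, \emph{Hensel minimality II: Mixed characteristic and a diophantine
application}, Forum Math. Sigma \textbf{11} (2023), e89.

\bibitem[DG25]{DG} G.~A. Dill and F.~Gallinaro, \emph{Likely intersections in
powers of the multiplicative group}, arXiv:2506.07550.

\bibitem[ES22]{ES} S.~Eterovi\'c and T.~Scanlon, \emph{Likely intersections},
arXiv:2211.10592.

\bibitem[EV26]{EV} S.~Eterovi\'c and F.~Vermeulen, \emph{Hensel minimality,
$p$-adic exponentiation and Tate uniformization}, arXiv:2602.16433.

\bibitem[FK21]{FK} A.~Fornasiero and E.~Kaplan, \emph{Generic derivations on
o-minimal structures}, J. Math. Log. \textbf{21} (2021); arXiv:1905.07298.

\bibitem[Kir09]{Kir09} J.~Kirby, \emph{The theory of the exponential
differential equations of semiabelian varieties}, Selecta Math. (N.S.)
\textbf{15} (2009), 445--486.

\bibitem[Kir19]{Kir19} J.~Kirby, \emph{Blurred complex exponentiation}, Selecta
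Math. (N.S.) \textbf{25} (2019); arXiv:1705.04574.

\bibitem[KZ06]{KZ} J.~Kirby and B.~Zilber, \emph{The uniform Schanuel conjecture
over the real numbers}, Bull. Lond. Math. Soc. \textbf{38} (2006), 568--570.

\bibitem[Mat86]{Mat} H.~Matsumura, \emph{Commutative ring theory}, Cambridge
University Press, 1986.

\bibitem[Ser92]{Ser} J.-P. Serre, \emph{Lie algebras and Lie groups}, Lecture
Notes in Math. 1500, Springer, 1992.

\bibitem[Sil94]{Sil} J.~H. Silverman, \emph{Advanced topics in the arithmetic of
elliptic curves}, Grad. Texts in Math. 151, Springer, 1994.

\end{thebibliography}

\end{document}
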